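\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PSC}{\mathbb{P}_e^{\mathrm{SC}}}
\newcommand{\PMAP}{\mathbb{P}_e^{\mathrm{MAP}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\BC}{\operatorname{BC}}
\allowdisplaybreaks
\begin{document}
\title{The Rate-Dependent Error Exponents of Polar Codes with Arbitrary Kernels under SC and MAP Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider polar codes of block-length $\ell^n$, built from any polarizing $\ell\times\ell$ binary kernel and used over a binary-input memoryless symmetric channel. Hassani, Mori, Tanaka and Urbanke determined the double logarithm of the block error probability under successive cancellation (SC) decoding up to $o(\sqrt n)$. For MAP decoding they gave a one-sided bound, and they asked whether the gap between the two results can be closed.

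We determine both double logarithms up to $O(1)$, for every kernel and every rate below capacity. The MAP exponent is an explicit convex piecewise linear function of the SC exponent, and it can lie strictly between the two earlier bounds. We also show that the MAP error probability is asymptotically equal to the union bound truncated at twice the minimum distance. The SC result follows from a Berry--Esseen theorem for both ends of the Bhattacharyya process, which needs no monotonicity assumption on the kernel.
\end{abstract}

\section{Introduction}
\subsection{Polar Codes}
\IEEEPARstart{A}{r{\i}kan's} polar codes \cite{Ari09} reach the capacity of every binary-input memoryless symmetric (BMS) channel at low complexity. We use the general construction of \cite{KSU}. Its starting point is a \emph{polarizing kernel}: an invertible $\ell\times\ell$ matrix $G$ over $\mathrm{GF}(2)$, with rows $g_0,\dots,g_{\ell-1}$, that cannot be made upper triangular by permuting columns.

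Strings $v=v_1\cdots v_m$ over $\{0,\dots,\ell-1\}$ with $m\le n$ are regarded as the nodes of an $\ell$-ary tree. The $N=\ell^n$ leaves are ordered lexicographically from left to right. Put $g_v\triangleq g_{v_1}\otimes\cdots\otimes g_{v_m}$. A polar code $\cC$ is the span of the vectors $g_b$, where $b$ runs over a set $\cI$ of leaves that depends on the channel.

\subsection{Channel Polarization}
Let $W$ be a BMS channel of capacity $I(W)\in(0,1)$. For distributions $P,P'$ write $\BC(P,P')\triangleq\sum_y\sqrt{P(y)P'(y)}$. The Bhattacharyya parameter of $W$ is $Z(W)\triangleq\BC(W(\cdot|0),W(\cdot|1))\in(0,1)$. The error probability $P_e(W)$ of the best estimate of a uniform input bit is at most $Z(W)$. The channel that sends one bit through $k$ independent copies of $W$ is denoted by $W^{\otimes k}$.

Send $(U_0,\dots,U_{\ell-1})G$ through $\ell$ copies of $W$, the $U_i$ being independent uniform bits. Let $W^i$ be the channel from $U_i$ to the $\ell$ outputs together with $U_0,\dots,U_{i-1}$. The rule $W^{vi}\triangleq(W^v)^i$ attaches a BMS channel to each node. At rate $R$, the set $\cI$ consists of $\lceil NR\rceil$ leaves $b$ with the smallest values of $Z(W^b)$, ties being broken arbitrarily. The other leaves are \emph{frozen}. The successive cancellation (SC) decoder estimates the information bits from left to right.

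Let $B_0,B_1,\dots$ be independent uniform digits. The Bhattacharyya process $Z_n\triangleq Z(W^{B_0\cdots B_{n-1}})$ converges almost surely to a limit $Z_\infty\in\{0,1\}$, and $\PP(Z_\infty=0)=I(W)$ \cite{KSU}.

\subsection{Problem Formulation and Relevant Work}
We study the average block error probabilities $\PSC(N,R)$ and $\PMAP(N,R)$ of $\cC$ under SC and maximum a-posteriori (MAP) decoding. The first is controlled by the worst channel in use. With $\lambda\triangleq\min_{b\in\cI}(-\ln Z(W^b))$, one has \cite{Ari09,KSU}
\begin{equation}\label{eq:sc}
\tfrac14e^{-2\lambda}\le\PSC(N,R)\le Ne^{-\lambda}.
\end{equation}

\begin{definition}[Partial Distances]
The partial distance $D_i=D_i(G)$ is the least Hamming weight in the coset $g_i+\langle g_{i+1},\dots,g_{\ell-1}\rangle$. The mean and the variance of $\log_\ell D_{B_0}$ are denoted by $E(G)$ and $V(G)$, and those of $\log_\ell\wt(g_{B_0})$ by $E_w(G)$ and $V_w(G)$.
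\end{definition}

Ar{\i}kan and Telatar \cite{AT09} for $\ell=2$, and Korada, \c{S}a\c{s}o\u{g}lu and Urbanke \cite{KSU} in general, proved that $-\log\PSC=N^{E(G)+o(1)}$. Hassani, Mori, Tanaka and Urbanke found the dependence on the rate. Let $Q$ be the standard Gaussian tail function, and set
\begin{equation*}
\beta_n(R)\triangleq E(G)+\sqrt{\frac{V(G)}n}\;Q^{-1}\!\left(\frac R{I(W)}\right).
\end{equation*}

\begin{theorem}[\cite{HMTU}]\label{thm:old}
Fix $0<R<I(W)$. If $x=n\beta_n(R)+o(\sqrt n)$, then $\PP(Z_n\le2^{-\ell^x})\to R$. Moreover,
\begin{align*}
\log_\ell(-\log\PSC(N,R))&=n\beta_n(R)+o(\sqrt n),\\
\log_\ell(-\log\PMAP(N,R))&\le nE_w(G)+\sqrt{nV_w(G)}\;Q^{-1}\!\left(\frac R{I(W)}\right)+o(\sqrt n).
\end{align*}
\end{theorem}

The same paper gives a limit law for $1-Z_n$ in terms of $H\triangleq[g_{\ell-1}^{\rm T},\dots,g_0^{\rm T}]^{-1}$, assuming that the partial distances of $H$ are monotone.

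When $E_w(G)>E(G)$, Theorem~\ref{thm:old} does not identify even the leading term for MAP decoding. This gap is posed as an open problem in \cite{HMTU}. For $\ell=2$ there is no gap, and the leading term goes back to \cite{HKU}. Later work, such as \cite{MHU,BGNRS,WD}, treats the trade-off between the SC error probability and the gap to capacity. To our knowledge it neither reduces the remainder in Theorem~\ref{thm:old} nor determines the MAP exponent of a general kernel. We do both here.

Section~\ref{sec:main} contains the statements and Section~\ref{sec:proofs} the proofs. Section~\ref{sec:order} shows that a change of decoding order attains the MAP exponent with complexity $O(N\log N)$. Throughout, $\log$ has base 2 and $n$ is sufficiently large. Implied constants may depend on $W$, $G$ and the fixed parameter $R$ or $\epsilon$.

\section{Main Results}\label{sec:main}
\begin{theorem}\label{thm:be}
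Let $G$ be any polarizing kernel. Uniformly in $x\ge0$,
\begin{align}
\PP\left(Z_n\le2^{-\ell^x}\right)&=I(W)\,Q\!\left(\frac{x-nE(G)}{\sqrt{nV(G)}}\right)+O(n^{-1/2}),\label{eq:be0}\\
\PP\left(Z_n\ge1-2^{-\ell^x}\right)&=(1-I(W))\,Q\!\left(\frac{x-nE(H)}{\sqrt{nV(H)}}\right)+O(n^{-1/2}).\label{eq:be1}
\end{align}
Consequently, $\log_\ell(-\log\PSC(N,R))=n\beta_n(R)+O(1)$ for fixed $0<R<I(W)$.
\end{theorem}

{\em Discussion:} Theorem~\ref{thm:be} gives a rate of convergence for both limit laws of \cite{HMTU} and removes the assumption on $H$. For MAP decoding, the answer involves a third family of distances, which lie between the partial distances and the row weights.

\begin{definition}[Level Distances]
Let $F_i\triangleq\langle g_j:D_j\ge D_i\rangle$, and let $\delta_i$ be the minimum distance of $F_i$. With $D_{\max}\triangleq\max_iD_i$, define for $0\le\beta\le\log_\ell D_{\max}$
\begin{equation*}
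\psi(\beta)\triangleq\min\Bigl\{\sum_iq_i\log_\ell\delta_i\;:\;q_i\ge0,\ \sum_iq_i=1,\ \sum_iq_i\log_\ell D_i=\beta\Bigr\}.
\end{equation*}
Thus $\psi$ is the lower convex envelope of the $\ell$ points $(\log_\ell D_i,\log_\ell\delta_i)$.
\end{definition}

\begin{theorem}\label{thm:map}
Let $G$ be any polarizing kernel.
\begin{enumerate}
\item For fixed $0<R<I(W)$,
\begin{equation}\label{eq:map}
\log_\ell(-\log\PMAP(N,R))=n\,\psi(\beta_n(R))+O(1).
\end{equation}
\item More generally, fix $\epsilon>0$ and let the rate depend on $n$ in any way such that $\PSC=2^{-N^\beta}$ with $\beta=\beta(n)\in[\epsilon,\log_\ell D_{\max}-\epsilon]$. Let $d$ be the minimum distance of $\cC$. Then
\begin{gather}
d=\Theta\bigl(N^{\psi(\beta)}\bigr),\label{eq:d}\\
\PMAP=\bigl(1+O(e^{-\eta d})\bigr)\sum_{c\in\cC:\ 0<\wt(c)<2d}P_e\bigl(W^{\otimes\wt(c)}\bigr)\label{eq:ub}
\end{gather}
for a constant $\eta>0$, and
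\begin{equation}\label{eq:zd}
\bigl|\ln\PMAP-d\ln Z(W)\bigr|\le n^{O(\log n)}=N^{o(1)}.
\end{equation}
\end{enumerate}
\end{theorem}

{\em Discussion:} The MAP exponent is $\psi(E(G))$. We show below that $D_i\le\delta_i\le\wt(g_i)$, and that $D_i=\delta_i=1$ for some $i$. Hence
\begin{equation*}
E(G)\le\psi(E(G))\le E_w(G),
\end{equation*}
and the first inequality is an equality if and only if $\delta_i=D_i\ge\ell^{E(G)}$ for some $i$.

If $D_0\le\dots\le D_{\ell-1}$, then $F_i\supseteq\langle g_i,\dots,g_{\ell-1}\rangle$, so $\delta_i=D_i$ for all $i$. For these kernels $\log\PMAP$ and $\log\PSC$ differ by a bounded factor, whatever the row weights are. Other kernels can behave quite differently.

\begin{example}
Let $G$ have rows $101,\,111,\,001$. Then $(D_i)=(1,2,1)$, $(\delta_i)=(1,3,1)$ and $\psi(\beta)=\beta\log3$. Therefore
\begin{equation*}
\log_3(-\log\PMAP(N,R))=\frac n3+\frac{\sqrt{2n}}3\,Q^{-1}\!\left(\frac R{I(W)}\right)+O(1).
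\end{equation*}
Here $E(G)\approx0.210$ and $E_w(G)\approx0.544$, so neither earlier bound is tight.
\end{example}

\begin{example}
Let $G$ have rows $100000$, $110000$, $011000$, $000110$, $111111$, $000011$. Then $(D_i)=(1,2,2,2,4,2)$ and $(\delta_i)=(1,2,2,2,6,2)$. The slope of $\psi$ changes from $1$ to $\log3$ exactly at $E(G)=\log_62$. The ratio $\log\PMAP/\log\PSC$ is thus bounded for $R\ge I(W)/2$, and it is $e^{\Theta(\sqrt n)}$ for $R<I(W)/2$.
\end{example}

\section{Proof of the Main Results}\label{sec:proofs}
\subsection{Preliminaries}
Put $L(W)\triangleq-\ln Z(W)$, $\bar L(W)\triangleq-\ln(1-Z(W))$ and $\bar D_i\triangleq D_{\ell-1-i}(H)$. There is a constant $\kappa\ge\ell$, depending only on $\ell$, such that for every invertible kernel and every BMS channel with $0<Z(W)<1$,
\begin{gather}
D_iL(W)-\kappa\le L(W^i)\le D_iL(W),\label{eq:step}\\
\bigl|\bar L(W^i)-\bar D_i\bar L(W)\bigr|\le\kappa.\label{eq:dual}
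\end{gather}
Relation \eqref{eq:step} is proved in \cite{KSU}, and \eqref{eq:dual} is proved in the Appendix. It is also shown in \cite{KSU} that a polarizing kernel has a digit $i_*$ such that $Z(W^{i_*})\le Z(W)^2$ for all $W$. In particular $D_{i_*}\ge2$.

The cosets that define the partial distances cover all nonzero vectors, so some $D_i$ and some $\bar D_i$ equal 1. Also, some $\bar D_i$ is at least 2. Otherwise the spans of the last rows of $H$ would be coordinate subspaces. The same would hold for their duals $\langle g_i,\dots,g_{\ell-1}\rangle$, forcing every $D_i$ to be 1. Thus $V(G)$ and $V(H)$ are positive.

Write $L_v\triangleq L(W^v)$. For a string $s$ of length $|s|$, write $D_s\triangleq\prod_tD_{s_t}$ and $\delta_s\triangleq\prod_t\delta_{s_t}$. Iterating \eqref{eq:step} gives
\begin{equation}\label{eq:iter}
D_s\Bigl(L_v-\kappa\sum_{t=1}^{|s|}\frac1{D_{s_1\cdots s_t}}\Bigr)\le L_{vs}\le D_sL_v.
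\end{equation}

We shall use the concatenated structure of the code. For $x=\sum_bu_bg_b$ and a node $v$ of depth $m$, let $x^v\triangleq\sum_{|s|=n-m}u_{vs}g_s$. Then $x=\sum_{|v|=m}g_v\otimes x^v$. We view $x$ as an array whose $k$th \emph{column} is $\sum_{|v|=m}x^v_kg_v$. The leaves below $v$ form the \emph{block} of $v$. For $x\in\cC$, the vector $x^v$ lies in the outer code
\begin{equation*}
\cC_v\triangleq\langle g_s:vs\in\cI\rangle.
\end{equation*}
If all the bits $u_b$ are independent and uniform, then so are the bits $x^v_k$ at a given depth. In that case the columns are independent, and $W^v$ is the channel from $x^v_k$ to the output of column $k$ together with $(x^{v'}_k)_{v'<v}$.

\subsection{Proof of Theorem~\ref{thm:be}}
As in \cite{HMTU}, we wait until the process is near an endpoint and then compare its double logarithm with a random walk. The additional step is to show that the initial phase shifts the walk by a bounded amount on average.

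Let $\Lambda_n\triangleq-\ln Z_n$ and $S_n\triangleq D_{B_n}$. By \eqref{eq:step}, for $j\ge m$,
\begin{equation}\label{eq:perp}
\left|\frac{\Lambda_j}{S_m\cdots S_{j-1}}-\Lambda_m\right|\le\Pi_m\triangleq\kappa\sum_{k\ge m}\frac1{S_m\cdots S_k}.
\end{equation}
The variable $\Pi_m$ is independent of $B_0,\dots,B_{m-1}$, and its mean is finite because $\EE[1/S_0]<1$. The same holds when $m$ is a stopping time. By \eqref{eq:dual}, these statements also apply to $\bar\Lambda_n\triangleq-\ln(1-Z_n)$ with the multipliers $\bar D_{B_n}$.

\begin{lemma}\label{lem:settle}
With probability $1-O(m^{-4})$, either $\Lambda_j\ge m^4$ for all $j\ge m$, or $\bar\Lambda_j\ge m^4$ for all $j\ge m$.
\end{lemma}
\begin{IEEEproof}
Let $a$ bound the mean of $\Pi_0$ for both processes, and put $y=4a+1$. If both processes are below $y$ at time $j$, then $\Lambda_j\ge-\ln(1-e^{-y})$. A fixed number $k_0$ of consecutive digits $i_*$ then lifts $\Lambda$ above $y$.

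Once one of the processes is at least $y$, \eqref{eq:perp} and Markov's inequality show that, with probability at least $3/4$, it stays above the product of its subsequent multipliers. This product grows exponentially by the law of large numbers. So, for large $m$ and any past, one of the processes reaches $2m^4$ within the next $\lfloor\sqrt m\rfloor$ steps with probability at least $\ell^{-k_0}/2$.

The first time $\tau$ at which this level is reached therefore satisfies $\PP(\tau>m)\le e^{-\Omega(\sqrt m)}$. By \eqref{eq:perp} at time $\tau$, the process in question later falls below $m^4$ with probability at most $a/m^4$.
\end{IEEEproof}

Let $\mu$ and $\sigma^2$ be the mean and the variance of $\ln S_0$. Define $\cD_m\triangleq\{\Lambda_m\ge m^4\}$ and $\zeta_m\triangleq\ln\Lambda_m-m\mu$. By Lemma~\ref{lem:settle}, the events $\cD_m$ and $\{Z_\infty=0\}$ differ by an event of probability $O(m^{-4})$.

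\begin{lemma}\label{lem:mean}
The sequence $a_m\triangleq\EE[\zeta_m1_{\cD_m}]$ is bounded.
\end{lemma}
\begin{IEEEproof}
Since $\Lambda_j\le\ell^j(\Lambda_0+\kappa j)$, both $\zeta_m$ and $\zeta_{m+1}$ are $O(m)$ on $\cD_m$ for large $m$. We have
\begin{equation*}
a_{m+1}-a_m=\EE[(\zeta_{m+1}-\zeta_m)1_{\cD_m}]+\EE[\zeta_{m+1}(1_{\cD_{m+1}}-1_{\cD_m})].
\end{equation*}
On $\cD_m$, $\zeta_{m+1}-\zeta_m=\ln S_m-\mu+O(m^{-4})$. As $S_m$ is independent of $\cD_m$, the first term is $O(m^{-4})$. The second is $O(m\cdot m^{-4})$. Both bounds are summable.
\end{IEEEproof}

Now take $m=\lceil n^{1/4}\rceil$ and $z=\ln(\ell^x\ln2)$. The event in \eqref{eq:be0} is $\{\ln\Lambda_n\ge z\}$. It implies $Z_n\le1/2$, so by Lemma~\ref{lem:settle} its part outside $\cD_m$ has probability $O(1/n)$. Also $\PP(\Pi_m>m^4/2)=O(1/n)$, and on $\cD_m\cap\{\Pi_m\le m^4/2\}$ we have
\begin{equation*}
\Bigl|\ln\Lambda_n-\ln\Lambda_m-\sum_{j=m}^{n-1}\ln S_j\Bigr|\le\ln2.
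\end{equation*}
Condition on the first $m$ digits and apply the Berry--Esseen theorem to the sum. Uniformly in $z$,
\begin{align*}
\PP(\ln\Lambda_n\ge z)
&=\EE\left[1_{\cD_m}\,Q\!\left(\frac{z-n\mu-\zeta_m}{\sigma\sqrt{n-m}}\right)\right]+O(n^{-1/2})\\
&\stackrel{(a)}=\PP(\cD_m)\,Q\!\left(\frac{z-n\mu}{\sigma\sqrt{n-m}}\right)+O\!\left(\frac{1+|a_m|}{\sqrt n}+\frac{m^2}n\right)\\
&\stackrel{(b)}=\PP(Z_\infty=0)\,Q\!\left(\frac{z-n\mu}{\sigma\sqrt n}\right)+O(n^{-1/2}).
\end{align*}
Step (a) is Taylor's formula with $Q''$ bounded. Step (b) uses Lemma~\ref{lem:mean} and $\sup_t|tQ'(t)|<\infty$. Since $z=x\ln\ell+O(1)$, this proves \eqref{eq:be0}. The same argument for $\bar\Lambda_n$ proves \eqref{eq:be1}.

Finally, let $K$ be a large constant. By \eqref{eq:be0}, the fraction of leaves with $Z(W^b)\le2^{-\ell^x}$ exceeds $R+n^{-1/2}$ at $x=n\beta_n(R)-K$, and it is below $R-n^{-1/2}$ at $x=n\beta_n(R)+K$. Hence $\log_\ell\lambda=n\beta_n(R)+O(1)$, and \eqref{eq:sc} gives the statement on $\PSC$. \hfill\IEEEQED

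\subsection{Proof of Theorem~\ref{thm:map}}
Part 1 follows from Theorem~\ref{thm:be}, \eqref{eq:d} and \eqref{eq:zd}, because $\psi$ is Lipschitz. We therefore work under the hypothesis of part 2. By \eqref{eq:sc}, it gives $\lambda=\Theta(N^\beta)$.

The proof has four steps. We find the order of $d$, and we bound the number of codewords in small Hamming balls. We then show that errors of weight at least $2d$ are negligible, and we evaluate the contribution of the lighter ones.

\subsubsection{The minimum distance}
If $g_j$ is the first row that occurs in a nonzero word of $F_i$, then the word has weight at least $D_j\ge D_i$. So $D_i\le\delta_i\le\wt(g_i)$. If $D_i=1$, then $F_i$ is the whole space and $\delta_i=1$. It follows that $\psi(0)=0$ and $\psi(\beta)\ge\beta$. By convexity, all slopes of $\psi$ lie in $[1,A]$ for a constant $A$.

Extend $\psi$ to the real line by continuing its first and last segments, and put $\Psi(z)\triangleq N^{\psi(\log_Nz)}$. For $|s|\le n$ we have $\delta_s\ge\Psi(D_s)$. To see this, pad $s$ to length $n$ with a digit for which $D_i=\delta_i=1$, and use the definition of $\psi$. If $vs\in\cI$, then $D_s\ge\lambda/L_v$ by \eqref{eq:iter}. Therefore
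\begin{equation}\label{eq:outer}
\delta_s\ge\Psi(\lambda/L_v)\ge\frac{\Psi(\lambda)}{\max\{L_v,L_v^A\}}\qquad\text{whenever }vs\in\cI.
\end{equation}

Fix an order $\prec$ of the digits along which $D_i$ is nondecreasing, and let $\tilde G$ be $G$ with its rows in this order. (Such a sorting is used in \cite{KSU} to maximize $E(G)$.) The coset
\begin{equation*}
K_i\triangleq g_i+\langle g_j:j\succ i\rangle
\end{equation*}
lies in $F_i\setminus\{0\}$, so all its elements have weight at least $\delta_i$.

\begin{lemma}\label{lem:dist}
We have $d=\Theta(\Psi(\lambda))$. Equivalently, \eqref{eq:d} holds.
\end{lemma}
\begin{IEEEproof}
Let $x=\sum_bu_bg_b$ be a nonzero codeword. Let $b$ be the first leaf with $u_b=1$ in the lexicographic order induced by $\prec$. At depth one, each column $k$ with $x^{b_1}_k=1$ lies in $K_{b_1}$. So $\wt(x)\ge\delta_{b_1}\wt(x^{b_1})$, and by induction $\wt(x)\ge\delta_b$. The lower bound follows from \eqref{eq:outer} at the root.

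For the upper bound, fix a string $v=i_*\cdots i_*$, independent of $n$, with $L_v\ge2\kappa+2$. Let $m=n-|v|$. The number $\frac1m\log_\ell\lambda$ lies in $(0,\log_\ell D_{\max})$. Choose digits $i,j$ with $D_i<D_j$ whose points are the ends of a linear piece of $\psi$ over this number. Let $s$ consist of $k$ digits $j$ followed by $m-k$ digits $i$, where $k$ is least such that $D_s\ge\lambda$. Then $D_s\le\ell\lambda$, and
\begin{equation*}
\log_\ell\delta_s=m\,\psi\bigl(\tfrac1m\log_\ell D_s\bigr)=\log_\ell\Psi(\lambda)+O(1).
\end{equation*}
Any digits of $s$ with partial distance 1 come last, so $\sum_t1/D_{s_1\cdots s_t}\le1+n/\lambda\le2$. By \eqref{eq:iter}, every string $s'$ with $D_{s'_t}\ge D_{s_t}$ for all $t$ satisfies $L_{vs'}\ge2\lambda$, and hence $vs'\in\cI$. Thus $\cC$ contains $g_v\otimes F_{s_1}\otimes\cdots\otimes F_{s_m}$, which has a word of weight $\wt(g_v)\delta_s=O(\Psi(\lambda))$.
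\end{IEEEproof}

\subsubsection{Codewords in small balls}
For Reed--Muller codes, bounds of the following kind are due to Kaufman, Lovett and Porat \cite{KLP}, who use derivatives of polynomials. For a general kernel we instead describe a codeword by the positions at which a min-sum SC decoder has to be corrected.

\begin{lemma}\label{lem:list}
There is $p=O(\log n)$ with the following property. Let $\mathcal S$ be a set of strings of length $m\le n$, with $\delta_s\ge\Delta>0$ for all $s\in\mathcal S$. For $K\ge1$, every Hamming ball of radius $K\Delta$ contains at most $(2N+1)^{3(4K)^p}$ words of $\langle g_s:s\in\mathcal S\rangle$.
\end{lemma}
\begin{IEEEproof}
Within this proof, digits and strings are ordered by $\prec$.

We first treat one kernel. Given $a\in[0,1]^\ell$ and bits $(u_j)_{j\prec i}$, let $r_\alpha$, for $\alpha\in\{0,1\}$, be the least $\ell_1$-distance from $a$ to a binary vector in $\sum_{j\prec i}u_jg_j+\alpha g_i+\langle g_j:j\succ i\rangle$. Let $\phi_i(a,(u_j)_{j\prec i})$ be the point of $[0,1]$ nearest to $\frac12+(r_0-r_1)/(2\delta_i)$.

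Take a binary vector $x=\sum_ju_jg_j$, and set $z_k=|a_k-x_k|$ and $t_i=|\phi_i-u_i|$. Then $r_{u_i}\le\|z\|_1$. Moreover, for some $c_i\in K_i$ of weight $w_i\ge\delta_i$,
\begin{equation*}
r_{1-u_i}=\|z\|_1+w_i-2\,z\cdot c_i,
\end{equation*}
where the inner product is real. If $t_i>0$, then $t_i\le\frac12+(2\,z\cdot c_i-w_i)/(2\delta_i)$. Since $t_i\le1$, this gives
\begin{equation*}
z\cdot c_i\ge\delta_it_i+\frac{w_i-\delta_i}2\ge t_i\,\frac{w_i+\delta_i}2\ge t_i\sqrt{w_i\delta_i}.
\end{equation*}
So in all cases $\delta_it_i^2\le(z\cdot\hat c_i)^2$, where $\hat c_i=c_i/\sqrt{w_i}$ is a unit vector.

The $c_i$ are distinct nonzero binary vectors of length $\ell$. Hence $0\le\hat c_i\cdot\hat c_j\le\sqrt{1-1/\ell}$ for $i\ne j$, and
\begin{equation*}
(z\cdot\hat c_i)^2+(z\cdot\hat c_j)^2\le2\rho\|z\|_2^2,\qquad\rho\triangleq\tfrac12\bigl(1+\sqrt{1-1/\ell}\bigr)<1.
\end{equation*}
Each number $\delta_it_i^2$ is therefore at most $\|z\|_2^2$, and at most one of them exceeds $\rho\|z\|_2^2$. Let $p$ be the least positive integer with $\ell\rho^p\le1/n$. We obtain
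\begin{equation}\label{eq:local}
\sum_i(\delta_it_i^2)^p\le(1+1/n)\|z\|_2^{2p}.
\end{equation}

Now let $x=\sum_{s\in\mathcal S}u_sg_s$ lie in the ball. Define real vectors $a^v$, of the same length as $x^v$, as follows. At the root, $a^v$ is the center of the ball. Given $a^v$, arrange it in columns of length $\ell$, and let $a^{vi}_k$ be the value of $\phi_i$ on column $k$ and the bits $(x^{vj}_k)_{j\prec i}$. Put $\Phi_v\triangleq\delta_v\|a^v-x^v\|_2^2$. Applying \eqref{eq:local} to each column and using Minkowski's inequality gives $\sum_i\Phi_{vi}^p\le(1+1/n)\Phi_v^p$. Hence
\begin{equation*}
\sum_{|s|=m}\Phi_s^p\le3(K\Delta)^p.
\end{equation*}
Call $s\in\mathcal S$ exceptional if $|a^s-u_s|\ge1/2$. Such an $s$ has $\Phi_s\ge\Delta/4$, so there are at most $3(4K)^p$ exceptional strings. The number $a^s$ depends only on the center and on the bits that precede $u_s$. If $s\in\mathcal S$ is not exceptional, rounding $a^s$ gives $u_s$. Thus the exceptional strings and their bits determine $x$, and the bound follows.
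\end{IEEEproof}

\subsubsection{Errors of large weight}
By channel symmetry, all cosets of $\cC$ have the same MAP error probability. We may thus let $U$ be uniform on $\{0,1\}^N$ and reveal its frozen bits to the receiver. Let $X=\sum_bU_bg_b$, and let $Y$ be the channel output. Draw $U'$ independently from the posterior law of $U$ given $Y$ and the frozen bits, and let $X'$ be the corresponding input. Then $(U',Y)$ has the same law as $(U,Y)$, and $U+U'$ vanishes on the frozen leaves. Posterior sampling, with light and heavy errors treated separately, is used for Reed--Muller codes in \cite{KKMPU}.

\begin{lemma}\label{lem:far}
$\PP(d_H(X,X')\ge2d)\le Z(W)^{2d}\exp\bigl(n^{O(\log n)}\bigr)$.
\end{lemma}
\begin{IEEEproof}
Put $M\triangleq2dL(W)$, so that $e^{-M}=Z(W)^{2d}$. We reveal $U+U'$ from left to right and take a union bound at the point where the revealed part first becomes unlikely.

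\emph{A stopped tree.} Grow a tree $\cT$ from the root. A node $v$ is \emph{terminal} if $\cC_v=\{0\}$ or $L_v\ge2\kappa n$. Otherwise all its children are added. Since $\lambda\ge2\kappa n$, the construction stops by depth $n$, and the blocks of the terminal nodes partition the leaves. Every $v\in\cT$ has $L_v\le2\kappa\ell n$.

By \eqref{eq:outer} and Lemma~\ref{lem:dist}, we may apply Lemma~\ref{lem:list} to $\cC_v$ with $K=O(n^A)$. This yields $\Gamma=\exp(n^{O(\log n)})$ such that, for all $v\in\cT$,
\begin{equation}\label{eq:ball}
\text{every ball of radius $11M\max\{1,1/L_v\}$ contains at most $\Gamma$ words of $\cC_v$.}
\end{equation}

\emph{Live prefixes.} For $\omega\in\{0,1\}^j$, let $P_\omega$ be the law of $Y$ given that $U$ begins with $\omega$. All later bits, frozen or not, are averaged out here. Let $J(\omega)\triangleq\BC(P_{0^j},P_\omega)$. By symmetry, $\BC(P_u,P_{u+\omega})=J(\omega)$ for all $u\in\{0,1\}^j$. Since $(U,Y)$ and $(U',Y)$ have the same law,
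\begin{equation}\label{eq:prefix}
\PP(U+U'\text{ begins with }\omega)\le\sum_{u,y}2^{-j}\min\{P_u(y),P_{u+\omega}(y)\}\le J(\omega).
\end{equation}
By symmetry and the joint concavity of $\BC$, extending $\omega$ cannot increase $J(\omega)$.

Call $\omega$ \emph{live} if it vanishes on the frozen leaves and $J(\omega)>e^{-M}$. The empty prefix is live. At full length, $J(U+U')=Z(W)^{d_H(X,X')}$. Hence, if $d_H(X,X')\ge2d$, one of the following events occurs. For a terminal node $v$ and a live $\omega$ that covers exactly the leaves to the left of $v$, let
\begin{equation*}
\mathcal E(v,\omega)\triangleq\{U+U'\text{ begins with }\omega,\text{ and its prefix through the block of $v$ is not live}\}.
\end{equation*}

\emph{Counting the events.} Fix $v\in\cT$ and a live $\omega$ that covers the leaves to its left. The extensions of $\omega$ through the block of $v$ that vanish on frozen leaves are indexed by words $c\in\cC_v$. Denote them by $(\omega,c)$. The columns at depth $|v|$ are independent, so
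\begin{equation*}
J(\omega,c)=\prod_k\BC(\nu,\nu_{k,c_k}).
\end{equation*}
Here $\nu$ is the output law of a column whose bits $x^{v'}_k$, $v'\le v$, are zero. The law $\nu_{k,\alpha}$ is that of the output of column $k$ when the bits with $v'<v$ are given by $\omega$ and $x^v_k=\alpha$. By symmetry, $\BC(\nu_{k,0},\nu_{k,1})=Z(W^v)$. Since $2(1-\BC(P,P'))=\|\sqrt P-\sqrt{P'}\|_2^2$, the triangle inequality gives
\begin{equation*}
1-Z(W^v)\le2\sum_{\alpha=0}^1\bigl(1-\BC(\nu,\nu_{k,\alpha})\bigr)\le-2\sum_{\alpha=0}^1\ln\BC(\nu,\nu_{k,\alpha}).
\end{equation*}
Suppose that $(\omega,c)$ and $(\omega,c')$ are both live. Summing over the $k$ with $c_k\ne c'_k$, we get
\begin{equation*}
d_H(c,c')\le\frac{4M}{1-e^{-L_v}}\le8M\max\{1,1/L_v\}.
\end{equation*}
By \eqref{eq:ball}, $\omega$ has at most $\Gamma$ live extensions through the block of $v$.

The leaves to the left of a terminal node form at most $\ell n$ blocks of nodes of $\cT$, namely the left siblings of that node and of its ancestors. There are therefore at most $N\Gamma^{\ell n}$ events $\mathcal E(v,\omega)$. It remains to prove that
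\begin{equation}\label{eq:jump}
\PP(\mathcal E(v,\omega))\le(\Gamma+7)e^{-M}.
\end{equation}

\emph{Bounding one event.} If $\cC_v=\{0\}$, then \eqref{eq:jump} follows from \eqref{eq:prefix}. Otherwise $Z(W^v)\le1/N$. Let $U_<$ denote the bits to the left of $v$. Let $h(Y,U_<)$ be the vector of columnwise maximum-likelihood estimates of $X^v$ over $W^v$, with a fixed rule for ties. Its errors are independent, and each has probability at most $1/N$. The exponential Markov inequality, applied to the pair $(U',Y)$, gives
\begin{equation*}
\PP\bigl(d_H(h(Y,U'_<),X'^v)>M\bigr)\le e^{e-1}e^{-M}\le6e^{-M}.
\end{equation*}
Put $\xi\triangleq h(Y,U_<+\omega)+X^v$ and $C\triangleq X^v+X'^v\in\cC_v$. On $\mathcal E(v,\omega)$ we have $\xi+C=h(Y,U'_<)+X'^v$. So, at a cost of $6e^{-M}$, we may restrict attention to outcomes with $d_H(\xi,C)\le M$.

The coordinate $\xi_k$ is a function of the input and the output of column $k$. Under the unconditioned law, the $\xi_k$ are thus independent. Let $a_k$ be a most likely value of $\xi_k$, and let $p_k\triangleq\PP(\xi_k\ne a_k)\le1/2$. For any set $T$ of coordinates with $\sum_{k\in T}p_k\le5M$,
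\begin{equation}\label{eq:chern}
\PP(d_H(\xi_T,a_T)>10M)\le e^{5(e-1)M-10M}\le e^{-M}.
\end{equation}

Suppose first that $\sum_kp_k\le4M$, and let $T$ consist of all coordinates. Outside the event in \eqref{eq:chern}, $C$ is within distance $11M$ of $a$. This leaves at most $\Gamma$ values $c$. By \eqref{eq:prefix}, each $c$ for which $(\omega,c)$ is not live contributes at most $e^{-M}$. This proves \eqref{eq:jump} in this case.

Suppose next that $\sum_kp_k>4M$, and choose $T$ with $4M\le\sum_{k\in T}p_k\le5M$. Outside the event in \eqref{eq:chern}, $C$ is within distance $11M$ of $(a_T,\xi_{T^c})$. So $C$ belongs to a list of at most $\Gamma$ words, and this list is independent of $\xi_T$. For any fixed word $c$ we have $\PP(\xi_k\ne c_k)\ge p_k$, and hence
\begin{equation*}
\PP(d_H(\xi_T,c_T)\le M)\le e^M\prod_{k\in T}\bigl(1-(1-e^{-1})p_k\bigr)\le e^{-M}.
\end{equation*}
Conditioning on $\xi_{T^c}$ and summing over the list proves \eqref{eq:jump} again.
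\end{IEEEproof}

\subsubsection{Conclusion}
Rank the possible inputs by likelihood, breaking ties with an independent uniformly random order. For nonzero $c\in\cC$, let $\mathcal A_c$ be the event that $X+c$ is ranked above $X$. Then
\begin{equation*}
\PMAP=\PP\Bigl(\bigcup_c\mathcal A_c\Bigr),\qquad\PP(\mathcal A_c)=P_e(W^{\otimes\wt(c)})\le Z^{\wt(c)},
\end{equation*}
where $Z=Z(W)$. Let $\Sigma$ be the sum in \eqref{eq:ub}. By Lemmas~\ref{lem:dist} and~\ref{lem:list} and by \eqref{eq:outer} at the root, $\cC$ has at most $\exp(n^{O(\log n)})=e^{o(d)}$ words of weight less than $4d$.

Consider the decoder that draws $X'$ and outputs the highest ranked word of $X'+\cC$ at distance less than $2d$ from $X'$. It errs only if $d_H(X,X')\ge2d$, or if $\mathcal A_c$ occurs for some $c$ of weight less than $4d$. The MAP decoder is at least as good, so Lemma~\ref{lem:far} gives
\begin{equation}\label{eq:up}
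\PMAP\le\Sigma+Z^{2d}e^{o(d)}.
\end{equation}

For the reverse inequality, let $Z_*\triangleq\sum_yW(y|0)^{2/3}W(y|1)^{1/3}$. H\"older's inequality gives $Z_*\le Z^{2/3}$. Equality would require $\sqrt{W(y|0)W(y|1)}=ZW(y|0)$ for all $y$. By symmetry this would also equal $ZW(y|1)$, contradicting $0<Z<1$. So $Z_*^{3/2}<Z$.

For distinct nonzero $c,c'\in\cC$, the union of their supports has size $\frac12(\wt(c)+\wt(c')+\wt(c+c'))\ge3d/2$. Taking $X=0$ by symmetry,
\begin{equation*}
\PP(\mathcal A_c\cap\mathcal A_{c'})\le\prod_k\sum_y\bigl(W(y|0)W(y|c_k)W(y|c'_k)\bigr)^{1/3}\le Z_*^{3d/2}.
\end{equation*}
Bonferroni's inequality now gives
\begin{equation}\label{eq:low}
\PMAP\ge\Sigma-Z_*^{3d/2}e^{o(d)}.
\end{equation}

Finally, we need the classical estimate $P_e(W^{\otimes k})=\Omega(Z^k/\sqrt k)$, whose proof we recall. Under the law $\sqrt{W(y|0)W(y|1)}/Z$, the log-likelihood ratio is symmetric and has finite variance. If $T_k$ is a sum of $k$ independent copies of it, then $P_e(W^{\otimes k})=\frac12Z^k\,\EE[e^{-|T_k|/2}]$. For even $k$, $T_k$ is distributed as the difference of two independent copies of $T_{k/2}$. By Chebyshev's inequality, $O(\sqrt k)$ unit intervals carry half the mass of $T_{k/2}$. By the Cauchy--Schwarz inequality, the two copies fall in the same interval with probability $\Omega(1/\sqrt k)$. Odd $k$ follows by monotonicity.

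Consequently $\Omega(Z^d/\sqrt d)\le\Sigma\le Z^d\exp(n^{O(\log n)})$. Together with \eqref{eq:up} and \eqref{eq:low}, this proves \eqref{eq:ub} and \eqref{eq:zd}. \hfill\IEEEQED

\section{Selection of the Decoding Order}\label{sec:order}
When $\psi(\beta)>\beta$, the SC decoder is far from optimal for the code that was designed for it. The tree $\cT$ from the proof of Lemma~\ref{lem:far} suggests a remedy, which leaves the code unchanged. At the non-terminal nodes of $\cT$, visit the children in the usual order. At and below a terminal node, visit them in the order $\prec$. Like $\cI$, the tree $\cT$ is fixed when the code is designed.

\begin{proposition}
Under the hypothesis of part 2 of Theorem~\ref{thm:map}, this decoder uses $O(N\log N)$ arithmetic operations, and its block error probability $P$ satisfies
\begin{equation*}
\log_\ell(-\log P)=n\psi(\beta)+O(\log n).
\end{equation*}
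\end{proposition}
\begin{IEEEproof}
As in SC decoding, each of the $n$ levels takes $O(N)$ operations. Let $v$ be terminal with $\cC_v\ne\{0\}$, so that $2\kappa n\le L_v\le2\kappa\ell n$. Given the correct earlier blocks, the decoder acts on $\cC_v$ as the SC decoder for the kernel $\tilde G$ over the channel $W^v$. The partial distance of the row $g_i$ in $\tilde G$ is at least $\delta_i$. By \eqref{eq:iter} for $\tilde G$ and by \eqref{eq:outer}, an information bit $u_{vs}$ sees a channel with
\begin{equation*}
-\ln Z\ge\delta_s(L_v-\kappa n)\ge\delta_s=\Omega(d/n^A).
\end{equation*}
A union bound over the position of the first error gives $P\le N\exp(-\Omega(d/n^A))$. The other direction follows from $P\ge\PMAP$ and Theorem~\ref{thm:map}.
\end{IEEEproof}

At a fixed rate, this decoder therefore attains both the term of order $n$ and the term of order $\sqrt n$ in \eqref{eq:map}.

\appendix
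We prove \eqref{eq:dual}. A version for monotone partial distances is used in \cite{HMTU}. Upper bounds on a Fourier-type channel parameter in terms of the inverse transpose of the kernel appear in \cite{WD}, and the argument below is in the same spirit.

For a uniform input bit $X$ with output $Y$, let $t(Y)\triangleq\EE[(-1)^X\mid Y]$ and $\chi(W)\triangleq\EE[t(Y)^2]$. Since $Z(W)=\EE\sqrt{1-t(Y)^2}$, we have $\chi(W)/2\le1-Z(W)\le\chi(W)$. It thus suffices to show the following.

\begin{lemma}
For every invertible kernel, $\chi(W)^{\bar D_i}\le\chi(W^i)\le16^\ell\chi(W)^{\bar D_i}$.
\end{lemma}
\begin{IEEEproof}
By Jensen's inequality, additional observations cannot decrease $\chi$. Let $g_0^*,\dots,g_{\ell-1}^*$ be the basis dual to $g_0,\dots,g_{\ell-1}$. These are the rows of $H$ in reverse order, so $\bar D_i$ is the least weight in $K_i^*\triangleq g_i^*+\langle g_0^*,\dots,g_{i-1}^*\rangle$. For $X=UG$ we have $U_j=X\cdot g_j^*$ over $\mathrm{GF}(2)$.

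Take $h\in K_i^*$ of weight $\bar D_i$. The bits $U_i$ and $X\cdot h$ differ by a function of $U_0,\dots,U_{i-1}$. Hence
\begin{equation*}
\chi(W^i)\ge\EE\bigl[\EE[(-1)^{X\cdot h}\mid Y_0,\dots,Y_{\ell-1}]^2\bigr]=\chi(W)^{\bar D_i}.
\end{equation*}

For the upper bound, let $\hat W$ be the channel that outputs $Y$ and also reveals its input whenever $|t(Y)|>1/2$. Then $\chi(\hat W)\le\min\{1,4\chi(W)\}$, and every nonzero posterior probability of an input bit is at least $1/4$. Given the outputs of $\ell$ copies of $\hat W$, let $\pi(u,\alpha)$ be the posterior probability that $(U_0,\dots,U_{i-1})=u$ and $U_i=\alpha$. The sum $\pi(u)\triangleq\pi(u,0)+\pi(u,1)$ is either zero or at least $4^{-\ell}$.

The Fourier coefficients of $u\mapsto\pi(u,0)-\pi(u,1)$ are the products $\prod_{k:h_k=1}\hat t_k$ with $h\in K_i^*$, where $\hat t_k$ is the posterior mean of $(-1)^{X_k}$. By Parseval's identity and independence,
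\begin{equation*}
\chi(W^i)\le\EE\sum_{u:\pi(u)>0}\frac{(\pi(u,0)-\pi(u,1))^2}{\pi(u)}
\le4^\ell\,2^{-i}\sum_{h\in K_i^*}\chi(\hat W)^{\wt(h)}\le4^\ell\bigl(4\chi(W)\bigr)^{\bar D_i}.
\end{equation*}
Since $\bar D_i\le\ell$, the lemma follows.
\end{IEEEproof}

\end{document}
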